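# An elementary proof that the Steinberg representation occurs in the hit problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen Dang Ho Hai proved that, in certain degrees, the Steenrod indecomposables of $\mathbb F_q[x_1,\dots,x_n]$ form a twisted Steinberg module. His proof uses Stanley–Reisner rings of matroids and the homology of the Tits building. We give a short, self-contained proof of his full theorem. An iterated residue identifies an explicit space of polynomials with the twisted Steinberg module. The same residue is the coefficient of a monomial that occurs in no hit polynomial. This replaces all the commutative algebra and topology, and no dimension has to be computed.

## 1. Introduction

### The theorem

Let $\mathbb F=\mathbb F_q$ have characteristic $p$, let $n\ge1$, and let $S=\mathbb F[x_1,\dots,x_n]$. A subscript on a graded space denotes degree, so $S_1$ is the space of linear forms. The group $G=\mathrm{GL}_n(\mathbb F)$ acts on the right by $(f\cdot g)(x)=f(gx)$. Its *Steinberg module* is

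$$\mathrm{St}=e\,\mathbb F[G],\qquad e=\sum_{b,\sigma}\operatorname{sgn}(\sigma)\,b\sigma ,$$

where $b$ runs over the invertible upper triangular matrices and $\sigma$ over the permutation matrices.

Let $T$ be the algebra endomorphism of $S$ with $T(u)=u-u^q$ for all $u\in S_1$. The Steenrod operations $P^j$ are given by $T=\sum_{j\ge0}(-1)^jP^j$, where $P^j$ raises degree by $j(q-1)$ and $P^0=1$. They commute with linear substitutions. The elements of $\mathrm{Hit}=\sum_{j>0}P^j(S)$ are called *hit*, and $Q(S)=S/\mathrm{Hit}$ is the space of *indecomposables*.

Call a linear form *monic* if its first nonzero coefficient is $1$. Let $L$ be the product of all monic linear forms. For a hyperplane $H\subset S_1$, let $V_H$ be the product of those not in $H$. For $k\ge1$ put

$$I=I(k)=(V_H^k : H \text{ a hyperplane}),\qquad R=S/I,\qquad d=\deg L^k-n=k\,\frac{q^n-1}{q-1}-n .$$

The ideal $I$ is stable under $G$. It is also stable under each $P^j$, because $u$ divides $T(u)$ for $u\in S_1$. The indecomposables of $R$ are $Q(R)=S/(I+\mathrm{Hit})$.

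**Theorem** (Hai [3, Theorem 1.2]).

1. *For every $k\ge1$, $R$ vanishes in degrees greater than $d$, and $R_d\cong \mathrm{St}\otimes\det^{k-1}$.*
2. *Let $k=rq^s$ with $1\le r\le q-1$ and $s\ge0$. Then:*
   - (a) *the projection $Q(S)_i\to Q(R)_i$ is an isomorphism of $G$-modules for $0\le i\le d$;*
   - (b) *$R_d$ is Steenrod indecomposable, that is, $R_d=Q(R)_d$.*

*In particular, $Q(S)_d\cong\mathrm{St}\otimes\det^{k-1}$ for $k$ as in (2).*

### Previous proofs

Walker and Wood [7] proved the last assertion for $q=2$, $k=1$. They used semistandard tableaux, the hook formula, and the known first occurrence of $\mathrm{St}$ in $S$.

To my knowledge, Hai's is the only earlier proof of the full theorem. (All references to [3] follow its arXiv version.)

- For (1), he presents $R$ as a quotient of the Stanley–Reisner ring of a matroid complex. He computes $\dim R_d$ using shellability and the Cohen–Macaulay property, the Alexander dual, Quillen's fibre lemma and the Solomon–Tits theorem. He then identifies the module using a result of Mitchell [5].
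- For (2a), he combines Wood's $\chi$-trick [8] with an identity for conjugate Steenrod operations.
- For (2b), he embeds $R$ inductively in a product of truncated polynomial algebras.

Powell [6] has recently constructed an equivariant minimal free resolution of $R$, again starting from the Stanley–Reisner ring.

### What is new

The new contribution is the proof. Let $A$ be the $\mathbb F$-span of the fractions $1/(y_1\cdots y_n)$, where $y_1,\dots,y_n$ runs over the bases of $S_1$. We write down an isomorphism $L^kA\cong\mathrm{St}\otimes\det^{k-1}$. For $k=rq^s$ we then show

$$S_d=I_d+L^kA,\qquad I_i\subset\mathrm{Hit}\ \ (i\le d),\qquad \mathrm{Hit}\cap L^kA=0 .$$

These three facts give (1), (2a) and (2b) together. Part (1) for all other $k$ follows on multiplying by a power of $L$.

Thus the Steenrod operations themselves prove the lower bound on $R_d$. None of the results listed above for (1) is needed, and (2b) needs no embedding of $R$. We do not even use the dimension or the irreducibility of $\mathrm{St}$.

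Several ingredients are known, though all are proved here.

- Lemma 1 is a standard spanning argument for products of linear forms; compare [1, 4].
- The space $A$ and its residues come from the theory of hyperplane arrangements [2]. A link between $1/(x_1\cdots x_n)$ and $\mathrm{St}$ already appears in [5].
- Lemma 4 is the classical fact that "spikes" occur in no hit polynomial.
- Lemma 5 keeps Wood's trick and Hai's digit-sum idea. It needs only the case $s=0$, with equal arguments, of Hai's identity [3, Lemma 4.2]. General $s$ is reached by setting variables equal to zero.

The proof occupies Sections 2–5. Section 6 is a supplement that derives Hai's dimension formula in degree $q^{n-1}-n$ from the same lemmas. His application to Brown–Gitler modules is not treated.

## 2. A spanning set

**Lemma 1.** *Let $u_1,\dots,u_N$ be nonzero linear forms, with repetitions allowed, and let $\Lambda$ be their product. Let $J$ be the ideal generated by the products $\prod_{t:\,u_t\notin H}u_t$, where $H$ runs over the hyperplanes of $S_1$. Then $S/J$ vanishes in degrees greater than $N-n$. In degree $N-n$ it is spanned by the polynomials $\Lambda/(y_1\cdots y_n)$, where $y_1,\dots,y_n$ is a basis of $S_1$ taken from the list.*

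*Proof.* For $Y\subset\{1,\dots,N\}$ put $\pi_Y=\prod_{t\notin Y}u_t$. If the forms $u_t$ with $t\in Y$ do not span $S_1$, they lie in a hyperplane, so $\pi_Y\in J$. If they do span, each $x_j$ is a linear combination of them, so $x_j\pi_Y$ is a linear combination of the $\pi_{Y\setminus\{t\}}$ with $t\in Y$.

Hence the span of the $\pi_Y$ in $S/J$ is an ideal. It contains $\pi_{\{1,\dots,N\}}=1$, so it is all of $S/J$. If $\pi_Y\notin J$, then $Y$ indexes a spanning family. So $\deg\pi_Y\le N-n$, with equality only if $Y$ indexes a basis. ∎

## 3. Residues and the Steinberg module

In this section a prime marks the corresponding object for the variables $x_1,\dots,x_{n-1}$. With no variables, we set $A=\mathbb F$ and $L=1$. Since $y_1\cdots y_n$ divides $L$ for every basis of $S_1$, we have $L^kA\subset S_d$.

We need two facts about $L$:

$$(L/x_n)\big|_{x_n=0}=(L')^q,\qquad L\cdot g=\det(g)\,L. \tag{3.1}$$

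The first holds because each monic form in $x_1,\dots,x_{n-1}$ is the restriction of exactly $q$ monic forms. For the second, $G$ permutes the lines of $S_1$, so it acts on $L$ through a character $G\to\mathbb F^\times$. This character is trivial on transvections, which have order $p$. It equals $\det$ on diagonal matrices, since the lexicographically leading monomial of $L$ is $\prod_jx_j^{q^{n-j}}$. These two kinds of matrices generate $G$.

For $a\in A$ define
$$\operatorname{res}(a)=(x_na)\big|_{x_n=0}.$$
To see that this makes sense, take $a=1/(y_1\cdots y_n)$. At most one $y_j$ is a multiple of $x_n$. If none is, then $\operatorname{res}(a)=0$. If $y_j=cx_n$, then the other $y_l$ restrict to a basis $(\bar y_l)_{l\ne j}$ of $S_1'$, and $\operatorname{res}(a)=c^{-1}\prod_{l\neq j}\bar y_l^{-1}$. So $\operatorname{res}$ is a linear map $A\to A'$.

Iterating $n$ times gives a linear map
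$$\rho=\rho'\circ\operatorname{res}:A\to\mathbb F .$$

Put $a_0=1/(x_1\cdots x_n)$. The factors in the denominator of $a_0\cdot g$ are given by the rows of $g$. This fraction survives all $n$ residues exactly when those rows can be permuted into an upper triangular matrix. Thus, with $\sigma$ and $b$ as in the definition of $e$,

$$\rho(a_0\cdot g)=\begin{cases}\det(b)^{-1}&\text{if } g=\sigma b,\\ 0&\text{if $g$ is not of this form.}\end{cases} \tag{3.2}$$

The factorization $g=\sigma b$ is unique when it exists.

**Lemma 2.** *Let $a\in A$ and $k\ge1$.*

(i) *The coefficient in $L^ka$ of the monomial $\mu_k=\prod_{j=1}^n x_j^{kq^{n-j}-1}$ is $\rho(a)$.*

(ii) *If $a\ne0$, then $\rho(a\cdot g)\neq0$ for some $g\in G$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Write $L^ka=x_n^{k-1}(L/x_n)^k(x_na)$. By (3.1),

$$L^ka\equiv x_n^{k-1}\,(L')^{qk}\operatorname{res}(a)\pmod{x_n^k}. \tag{3.3}$$

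Since $\mu_k=x_n^{k-1}\mu'_{qk}$, this gives (i).

For (ii), the nonzero polynomial $La$ has smaller degree than $L$, so some monic linear form does not divide it. Replacing $a$ by a $G$-translate, we may assume that $x_n\nmid La$. Then $\operatorname{res}(a)\ne0$, by (3.3) with $k=1$. By induction, $\rho'(\operatorname{res}(a)\cdot h)\ne0$ for some $h\in G'$. Take $g=\operatorname{diag}(h,1)$. ∎

**Lemma 3.** *For every $k\ge1$, $L^kA\cong\mathrm{St}\otimes\det^{k-1}$.*

*Proof.* Define
$$\Phi:A\to\mathbb F[G],\qquad \Phi(a)=\sum_{g\in G}\det(g)\,\rho(a\cdot g)\,g^{-1}.$$
By Lemma 2(ii), $\Phi$ is injective. Reindexing the sum gives $\Phi(a\cdot h)=\det(h)^{-1}\Phi(a)h$ for $h\in G$. By (3.2),
$$\Phi(a_0)=\sum_{\sigma,b}\operatorname{sgn}(\sigma)\,b^{-1}\sigma^{-1}=e .$$
The translates of $a_0$ span $A$, so the image of $\Phi$ is $e\,\mathbb F[G]$. Hence $A\cong\mathrm{St}\otimes\det^{-1}$. By (3.1), multiplying by $L^k$ twists this by $\det^k$. ∎

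## 4. Two facts about hit polynomials

In this section $k=rq^s$ with $1\le r\le q-1$.

**Lemma 4.** *The monomial $\mu_k$ occurs in no hit polynomial.*

*Proof.* The map $T$ acts on a monomial one variable at a time, and each exponent of $\mu_k$ has the form $rq^t-1$. So it suffices to show that $x^{rq^t-1}$ does not occur in $(x-x^q)^\ell$ when $\ell<rq^t-1$.

If it does occur, its coefficient is $\pm\binom \ell j$, where $\ell+(q-1)j=rq^t-1$ and $0<j\le \ell$. Then $rq^t-qj=\ell-j+1>0$, so $j<q^t$. Therefore $rq^t$ and $qj$ are both divisible by a higher power of $p$ than $j$ is. The integer identity
$$j\binom \ell j=(rq^t-qj)\binom \ell{j-1}$$
now shows that $p$ divides $\binom \ell j$. ∎

For a subspace $W\subset S_1$ and $u\in S_1$, put $v_W(u)=\prod_{w\in W}(u+w)$. If $H$ is a hyperplane and $u\notin H$, then $v_H(u)$ is a nonzero scalar multiple of $V_H$.

**Lemma 5.** *Let $m=\dim W$. If $f\in S$ is homogeneous and*
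$$(q-1)(\deg f+m)<kq^m-r,$$
*then $f\,v_W(u)^k$ is hit.*

*Proof.* Write $[F]_i$ for the degree $i$ part of a power series $F$. For a linear form $y$ put
$$\hat y=y+y^q+y^{q^2}+\cdots .$$
This is $\mathbb F$-linear in $y$, and $\hat y-\hat y^{\,q}=y$.

*Step 1.* We claim that, in independent variables $y,z_1,\dots,z_M$,

$$\prod_{c\in\mathbb F^M}(y+c_1z_1+\dots+c_Mz_M)^r=\Big[\,\hat y^{\,r}\prod_{j=1}^M\big(1-\hat z_j^{\,q-1}\big)\Big]_{rq^M}. \tag{4.1}$$

Replace $y$ by $y+\lambda z_j$, where $\lambda\in\mathbb F$. The series in brackets changes by $\hat z_j(1-\hat z_j^{\,q-1})=z_j$ times a polynomial in $\hat y,\hat z_1,\dots,\hat z_M$ of degree at most
$$\nu=r-1+(M-1)(q-1).$$
So the degree of each term of the change is $1$ plus a sum of at most $\nu$ powers of $q$. But writing $rq^M-1$ as a sum of powers of $q$ takes at least as many summands as its base-$q$ digit sum, which is $r-1+M(q-1)>\nu$. Hence the right side of (4.1) does not change.

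The right side is divisible by $y^r$, and therefore by every $(y+\sum c_jz_j)^r$. Comparing degrees, it is a scalar multiple of the left side. Setting all $z_j=0$ shows that the scalar is the coefficient of $y^{rq^M}$ in $\hat y^{\,r}$. This coefficient is $1$: as $r<q$, a sum of $r$ powers of $q$ equals $rq^M$ only if every summand is $q^M$. This proves (4.1).

*Step 2.* Take $M=m+s$ in (4.1). Substitute $u$ for $y$, a basis $w_1,\dots,w_m$ of $W$ for $z_1,\dots,z_m$, and $0$ for the remaining $s$ variables. We obtain
$$v_W(u)^k=[F]_{kq^m},\qquad F=\hat u^{\,r}\prod_{j=1}^m\big(1-\hat w_j^{\,q-1}\big).$$

Put $i=\deg f+kq^m$. The substitution $T$ extends to power series, and $T(\hat y)=y$ for every $y\in S_1$. Thus
$$T(fF)=T(f)\,u^r\prod_{j=1}^m\big(1-w_j^{q-1}\big)$$
is a polynomial of degree at most $q\deg f+r+m(q-1)$. By hypothesis this is less than $i$. Therefore
$$0=[T(fF)]_i=f\,v_W(u)^k+\sum_{j>0}(-1)^jP^j\big([fF]_{i-j(q-1)}\big),$$
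so $f\,v_W(u)^k$ is hit. ∎

## 5. Proof of the theorem

Apply Lemma 1 to the list containing each monic linear form $k$ times. For every $k\geq 1$, it shows that $R$ vanishes in degrees greater than $d$ and that

$$S_d=I_d+L^kA. \tag{5.1}$$

**The case $k=rq^s$.** If $f$ is homogeneous and $fV_H^k$ has degree at most $d$, then
$$(q-1)(\deg f+n)\le kq^{n-1}-k\le kq^{n-1}-r .$$
So Lemma 5 applies with $m=n-1$, and gives

$$I_i\subset\mathrm{Hit}\qquad(i\le d). \tag{5.2}$$

This is (2a).

Suppose that $a\in A$ and $L^ka$ is hit. Then so is $L^k(a\cdot g)=\det(g)^{-k}(L^ka)\cdot g$, for every $g\in G$. By Lemmas 4 and 2(i), $\rho(a\cdot g)=0$ for every $g$. By Lemma 2(ii), $a=0$. Thus

$$\mathrm{Hit}\cap L^kA=0. \tag{5.3}$$

Together, (5.1)–(5.3) give
$$S_d=I_d\oplus L^kA\qquad\text{and}\qquad \mathrm{Hit}_d=I_d .$$
The first equality and Lemma 3 prove (1) for these $k$. The second proves (2b).

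**Part (1) for arbitrary $k$.** Choose a power $K\ge k$ of $q$. Every $V_H$ divides $L$, so $L^{K-k}I(k)\subset I(K)$. If $a\in A$ and $L^ka\in I(k)$, then $L^Ka\in I(K)$, and so $a=0$ by the case just proved. Hence the sum (5.1) is direct, and Lemma 3 gives
$$R_d\cong L^kA\cong\mathrm{St}\otimes{\det}^{k-1}.$$
This completes the proof of the theorem. ∎

**Remark.** The argument for (5.2) needs only $(q-1)(\deg f+n)\le kq^{n-1}-r$. So (2a) holds in the range $i\le d+(k-r)/(q-1)$, which is larger when $s>0$.

## 6. Supplement: degree $q^{n-1}-n$

Hai proves the following result using a second matroid complex and Lusztig's affine Steinberg module. It also follows from the lemmas above.

**Proposition** (Hai [3, Theorem 1.4]). *For $n\ge2$ and $D=q^{n-1}-n$,*
$$\dim Q(S)_D=(q-1)(q^2-1)\cdots(q^{n-1}-1).$$

*Proof.* Let $U=\langle x_1,\dots,x_{n-1}\rangle$, $X=x_n+U$ and $\Lambda=\prod_{u\in X}u$. Let $B\subset A$ be spanned by the fractions $1/(y_1\cdots y_n)$ for bases contained in $X$. We show that $S_D=\mathrm{Hit}_D\oplus\Lambda B$, and then compute $\dim B$.

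*Spanning.* Apply Lemma 1 to the list $X$. The generator of $J$ for $H=U$ has degree greater than $D$. For $H\ne U$, put $W=H\cap U$ and choose $y\in X\cap H$ and $z\in U\setminus W$. By (4.1) with $r=1$, the map $v_W$ is linear. So the generator for $H$ is
$$\prod_{c\in\mathbb F^\times}v_W(y+cz)=v_W(y)^{q-1}-v_W(z)^{q-1}.$$
Its multiples of degree $D$ are hit, by Lemma 5 with $k=r=q-1$, $m=n-2$ and $\deg f=q^{n-2}-n$. Hence $S_D=\mathrm{Hit}_D+\Lambda B$.

*Directness.* Let $0\ne a\in B$. Since $\deg(\Lambda a)<\deg\Lambda$, some $u\in X$ does not divide $\Lambda a$. The substitutions $x_n\mapsto x_n+w$ with $w\in U$ permute $X$ transitively, so we may assume $u=x_n$. In the notation of Section 3,
$$0\ne(\Lambda a)\big|_{x_n=0}=\pm(L')^{q-1}\operatorname{res}(a).$$
This is not hit, by (5.3) in $n-1$ variables. Setting $x_n=0$ preserves hit polynomials, so $\Lambda a$ is not hit.

*Dimension.* Write $\beta_n=\dim B$, so that $\beta_1=1$. There are $q^{n-1}-1$ hyperplanes $H\ne U$ with $x_n\notin H$. For each, let $B_H$ be spanned by the fractions $1/(y_1\cdots y_{n-1})$ for bases of $H$ contained in $X$. Since $X\cap H$ is an affine hyperplane of $H$ not containing $0$, we have $\dim B_H=\beta_{n-1}$.

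Clearly $B_H\subset x_nB$. Expanding the numerator of $x_n/(y_1\cdots y_n)$ in the basis $y_1,\dots,y_n$ shows that $x_nB=\sum_HB_H$.

This sum is direct. Indeed, fix $H$ and use $x_n$ together with a basis of $H$ as coordinates. As rational functions of $x_n$, the elements of $B_H$ are constant, while those of every other summand vanish at infinity. Therefore $\beta_n=(q^{n-1}-1)\beta_{n-1}$, which gives the formula. ∎
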